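\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\gf{\mathbb{K}}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\def\cN{\mathcal{N}}
\def\ve{\varepsilon}
\def\Sp{\mathrm{Sp}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imag}{Im}

\title{Sharp form of non-displaceability for the real projective space and the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least number of points in which the Clifford torus in $\CP^n$ can meet a Hamiltonian image of $\RP^n$, with no transversality assumed. It is one for even $n$ and two for odd $n$. For the Clifford torus and its own image it is two for all $n$. The same problem is solved for the real locus and the monotone fiber of every monotone toric manifold. The main tool is a sufficient condition for merging Lagrangian intersection points.
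\end{abstract}

\maketitle

\section{Introduction}

Let $A,B$ be closed Lagrangian submanifolds of a symplectic manifold. Denote by $I(A,B)$ the set of finite values taken by $\#(A\cap\Phi(B))$ as $\Phi$ runs through all Hamiltonian diffeomorphisms. Thus $A$ and $B$ are non-displaceable iff $0\notin I(A,B)$.

Consider $\RP^n\subset\CP^n$ and the Clifford torus $\T^n=\{|z_0|=\cdots=|z_n|\}\subset\CP^n$. Tamarkin \cite[Theorem 4.1]{Tam} deduced from his microlocal condition that $0\notin I(A,B)$ for all $A,B\in\{\RP^n,\T^n\}$. For proofs by Floer theory see \cite{BEP,Cho,EP,BC}. In this paper we compute the whole set $I(A,B)$. Let $N_A$ be the minimal Maslov number of $A$, so that $N_{\T^n}=2$ and $N_{\RP^n}=n+1$.

\begin{Theorem}\label{main}
For all $n\geq1$ and all $A,B\in\{\RP^n,\T^n\}$,
$$I(A,B)=\{m\in\Z\mid m\geq\gcd(N_A,N_B)\}.$$
In particular, the least number of intersection points is

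1) one for $\T^n$ and $\RP^n$ if $n$ is even, and two if $n$ is odd;

2) two for $\T^n$ and $\T^n$;

3) $n+1$ for $\RP^n$ and $\RP^n$.
\end{Theorem}

Part 1) is a special case of the following statement.

\begin{Theorem}\label{toric}
Let $M$ be any closed monotone toric manifold, $T$ its monotone fiber and $R$ its real locus. Then $I(T,R)=\{m\in\Z\mid m\geq\gcd(N_T,N_R)\}$. That is, the least number of intersection points is two if $R$ is orientable and one otherwise.
\end{Theorem}

Let us compare this with earlier work. Part 3) is due to Givental \cite{Gi} and Chang--Jiang \cite{CJ}; we quote it to complete the formula. Gong \cite{Go1} proved the lower bound in 2) and expected the true minimum to be the cup-length $n+1$. Recently he showed that the minimum is two for the Clifford tori in $\CP^2$ and $S^2\times S^2$ \cite{Go2}. For the mixed pair, Alston \cite{Al} and Alston--Amorim \cite{AA} proved that a \emph{transverse} intersection has at least $2^{\lceil n/2\rceil}$ points, and non-displaceability of $T$ and $R$ is also in \cite{AA}. As far as we know, part 1) is new for all $n\geq2$, including the lower bound for odd $n$, and part 2) is new for all $n\geq3$. Theorem \ref{toric} appears to be new except for $S^2$ and $S^2\times S^2$.

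The upper bounds rest on the following condition (Theorem \ref{merge} and Proposition \ref{exist}).

{\em In dimension $2n\geq6$, transverse intersection points which are joined by bigons of zero area and zero Maslov index can be merged into one point by a Hamiltonian isotopy. No other intersection point is created or destroyed.}

In dimension four one needs embedded Lagrangian bigons, which we exhibit explicitly. To apply the condition, we put $A$ and $B$ in a position where their intersection is a single orbit of a group of symmetries. The area of every bigon is then proportional to its index, and the only invariant of a point which remains is its index modulo $\gcd(N_A,N_B)$.

The lower bound comes from the curvature of the Floer complex twisted by a local system. It gives more than a count of points: whenever the minimum in 1) or 2) is two, a connected intersection must carry at least $(n+1)/2$ independent classes from $H^1(\T^n)$. For $\RP^n$ this is again sharp (Corollary \ref{rank}).

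{\bf Remark.} Merging critical points of a function which lie on one level goes back to Takens \cite{Tak}. Jiao \cite{Ji} and Gong \cite{Go2} merge pairs of saddles in explicit four-dimensional examples. Jiao and Yuan \cite{JY} merge fixed points of Hamiltonian diffeomorphisms along trees, using discs of zero area and a condition on indices. Our condition is a Lagrangian counterpart of theirs. They equalize actions by means of a sphere of small positive area and zero Chern number, which does not exist in a monotone manifold. A symplectic version of the Whitney trick also occurs in \cite{EMu}.

{\bf Remark.} Our proofs do not use sheaves. We do not determine $I(T,T)$ or $I(R,R)$ for a general monotone toric manifold.

The paper is arranged as follows. Sec.~\ref{gen} contains the definitions. The merging condition is proved in Sec.~\ref{merging} and the lower bound in Sec.~\ref{lower}. In Sec.~\ref{appl} we deduce Theorems \ref{main} and \ref{toric}, leaving the constructions for $n=2$ to Sec.~\ref{four}. Appendix 1 proves a statement on smooth functions, and Appendix 2 lists the results which we quote.

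\section{Generalities}\label{gen}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$, and $L_0,L_1$ are closed connected Lagrangian submanifolds. We call $L$ \emph{monotone} if $\omega=\mu/2$ on $\pi_2(M,L)$, where $\mu$ is the Maslov class. The number $N_L$ is the positive generator of the image of $\mu$. With this normalization a line in $\CP^n$ has area $n+1$. Cotangent bundles carry the form $d\xi\wedge dx$, and $\Gamma_f$ denotes the graph of $df$.

\subsection{Bigons}
Let $p,q$ be transverse intersection points of $L_0$ and $L_1$. A \emph{bigon from $p$ to $q$} is a map $u$ to $M$ from an oriented disc with two corners, whose boundary runs from $p$ to $q$ in $L_0$ and returns in $L_1$. Let $\omega(u)$ be its area.

At each corner identify $(TM,TL_0,TL_1)$ with $(\C^n,\R^n,i\R^n)$, and join $TL_0$ to $TL_1$ by the path $e^{i\theta}\R^n$, $0\leq\theta\leq\pi/2$. Together with $TL_0$ and $TL_1$ along the sides, these paths form a loop of Lagrangian subspaces in the trivial bundle $u^*TM$. Its Maslov index is the \emph{index} $\mu(u)$. Both $\omega$ and $\mu$ are additive under concatenation.

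\begin{Lemma}\label{action}
Let $M$ be simply connected, let $L_0,L_1$ be monotone and transverse, and set $N=\gcd(N_{L_0},N_{L_1})$. There are functions $a:L_0\cap L_1\to\R$ and $\iota:L_0\cap L_1\to\Z/N$ such that

1) $\omega(u)-\mu(u)/2=a(p)-a(q)$ for every bigon $u$ from $p$ to $q$;

2) the indices of the bigons from $p$ to $q$ fill the residue class $\iota(p)-\iota(q)$;

3) if a group of symplectomorphisms preserving $L_0$ and $L_1$ acts transitively on $L_0\cap L_1$, then $a$ is constant.
\end{Lemma}

\begin{proof}
Every loop in $M$ bounds a disc. Hence bigons from $p$ to $q$ exist, and any two of them differ up to homotopy by attaching a disc with boundary on $L_0$, a disc with boundary on $L_1$, and a sphere. Conversely, arbitrary discs can be attached. These operations preserve $\omega-\mu/2$ and change $\mu$ by an arbitrary multiple of $N$. Additivity now gives 1) and 2).

If $\gamma$ is a symmetry, then 1) shows that $a(\gamma p)-a(p)$ does not depend on $p$. The sum of these numbers over all $p$ is zero, whence 3).
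\end{proof}

\subsection{Whitney chains}
Let $n\geq2$ and $Q(x)=x_1x_2+x_3^2+\cdots+x_n^2$. A \emph{corner chart} at a transverse intersection point is a Darboux chart centered there, with values in $T^*\R^n$, in which $L_0$ is the zero section and $L_1$ is $\Gamma_Q$. Such charts exist because all germs of transverse Lagrangian pairs are symplectomorphic. For a vector $e\neq0$ with $Q(e)=0$ set
$$S(e)=\{(se,\,t\,dQ_e)\mid 0\leq t\leq s\}.$$
This sector spans an isotropic plane, and its edges lie on $L_0$ and $L_1$.

A \emph{Whitney disc} is an embedded bigon $D$, with corners of angle less than $\pi$, such that $D\cap L_i$ is exactly the corresponding side $C_i$. We also require that $D$ lie in an isotropic surface $\hat D$ without boundary which meets each $L_i$ cleanly along a curve. Only the germ of $\hat D$ along $D$ matters.

A \emph{Whitney chain} consists of distinct transverse intersection points $p_0,\ldots,p_k$, $k\geq1$, and Whitney discs $D_j$ from $p_{j-1}$ to $p_j$, such that:

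(W1) two discs have no common points other than a common corner;

(W2) at each $p_j$ there is a corner chart in which every adjacent disc $D$ is a sector $S(e)$, and $\hat D$ is its plane;

(W3) if $n\geq3$, then $\mu(D_j)=0$ for all $j$.

\section{Merging condition}\label{merging}

\begin{Theorem}\label{merge}
Let $n\geq2$, let $\Sigma=D_1\cup\cdots\cup D_k$ be a Whitney chain, $O$ a neighborhood of $\Sigma$, and $r\geq1$. There is a Hamiltonian diffeomorphism $\Phi$ supported in $O$ such that $L_0\cap\Phi(L_1)$ consists of $(L_0\cap L_1)\setminus\{p_0,\ldots,p_k\}$ and exactly $r$ other points.
\end{Theorem}

\begin{Proposition}\label{exist}
Let $n\geq3$ and let $L_0,L_1$ be transverse. Let $p_0,\ldots,p_k$ be distinct intersection points such that $p_{j-1}$ is joined to $p_j$ by a bigon $u_j$ with $\omega(u_j)=\mu(u_j)=0$. Then they are the corners of a Whitney chain. For several disjoint sequences of this kind the chains can be chosen disjoint.
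\end{Proposition}

We will use these statements in the following form.

\begin{Corollary}\label{sym}
Let $M$ be simply connected and $n\geq3$. Let $L_0,L_1$ be monotone and meet transversally in more than $N=\gcd(N_{L_0},N_{L_1})$ points. Suppose that a group of symplectomorphisms preserving $L_0$ and $L_1$ permutes these points transitively. Then $I(L_0,L_1)$ contains every $m\geq N$.
\end{Corollary}

\begin{proof}
Split $L_0\cap L_1$ into the fibers of $\iota$. There are at most $N$ non-empty fibers, and one of them has at least two points. By Lemma \ref{action}, two points of one fiber are joined by a bigon of index zero, and its area is zero. So the fibers with more than one point are the sets of corners of disjoint Whitney chains. Apply Theorem \ref{merge} in disjoint neighborhoods of the chains, with a suitable $r$ for one chain and $r=1$ for the others.
\end{proof}

\subsection{Proof of Theorem \ref{merge}}
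The set $K=\Sigma\cap L_0$ is an embedded piecewise smooth arc. We reduce the theorem to two propositions.

\begin{Proposition}\label{normal}
There exist

--- an open neighborhood $X\subset L_0$ of $K$ and $f\in C^\infty(X)$ such that $f|_K=0$, $\Crit f=\{p_0,\ldots,p_k\}$, and $f=Q$ in suitable coordinates near each $p_j$;

--- an open neighborhood $\cN\subset T^*X$ of $\Sigma'=\{t\,df_x\mid x\in K,\ 0\leq t\leq1\}$;

--- a symplectic embedding $\Psi:\cN\to O$ with $\Psi(\Sigma')=\Sigma$, $\Psi^{-1}(L_0)=\cN\cap X$ and $\Psi^{-1}(L_1)=\cN\cap\Gamma_f$.
\end{Proposition}

\begin{Proposition}\label{collapse}
For such $X,f,\cN$ and any $r\geq1$ there are a compact set $C\subset X$ and $\tilde f\in C^\infty(X)$ with the following properties: $\tilde f=f$ outside $C$; the function $\tilde f$ has exactly $r$ critical points, all in $C$; and $(1-t)df_x+t\,d\tilde f_x\in\cN$ for $x\in C$, $0\leq t\leq1$.
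\end{Proposition}

Assume both, and set $f_t=(1-t)f+t\tilde f$. Pull $\tilde f-f$ back to $T^*X$. Multiply it by a function in $C_c^\infty(\cN)$ which equals $1$ near the compact set $\bigcup_t\Gamma_{f_t}|_C$. Up to sign, the product is a Hamiltonian whose flow moves $\Gamma_f$ through the graphs $\Gamma_{f_t}$. Transport it to $M$ by $\Psi$ and extend by zero. The time-one map is the required $\Phi$.

Proposition \ref{collapse} is proved in Appendix 1. We now turn to Proposition \ref{normal}.

\subsection{Neighborhood of a Whitney disc}

\begin{Lemma}\label{linear}
Let $V$ be a symplectic space of dimension $2n$, $P\subset V$ an isotropic plane, and $G\subset\Sp(V)$ the subgroup fixing $P$ pointwise.

1) $G$ is connected and $\pi_1G\to\pi_1\Sp(V)$ is injective. If $n=2$, then $G$ is contractible.

2) $G$ acts transitively on the Lagrangian subspaces $\Lambda$ for which $\Lambda\cap P$ is a given line. The stabilizer of $\Lambda$ is connected if $n=2$. If $n\geq3$, it has two components, distinguished by their effect on the orientation of $\Lambda$.
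\end{Lemma}

\begin{proof}
$G$ is the semidirect product of $\Sp(P^\omega/P)\cong\Sp(2n-4)$ with a connected unipotent group. This gives 1).

Let $e_1,e_2$ be a basis of $P$ with $e_1\in\Lambda$. We complete it to a symplectic basis $e_i,e_i'$ of $V$ such that $\Lambda=\langle e_1,e_2',e_3,\ldots,e_n\rangle$. First choose $e_2'\in\Lambda$ with $\omega(e_2,e_2')=1$. Next complete $e_1$ to a basis $e_1,e_3,\ldots,e_n$ of $\Lambda\cap e_2^\omega$. Finally choose a Lagrangian complement to this subspace in $\langle e_2,e_2'\rangle^\omega$.

The existence of such bases gives transitivity. The stabilizer of $\Lambda$ acts on them simply transitively. The first and the last choice range over affine spaces, and the second over a space homotopy equivalent to $\mathrm{GL}(n-2,\R)$. This gives 2).
\end{proof}

Let $(M',L_0',L_1',\hat D')$ and $(M,L_0,L_1,\hat D)$ be two configurations, each consisting of two transverse Lagrangians and an isotropic surface which meets them cleanly along curves. Here nothing needs to be closed. An \emph{infinitesimal isomorphism} $(g,F)$ between them consists of

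--- a diffeomorphism $g:\hat D'\to\hat D$ taking $\hat D'\cap L_i'$ to $\hat D\cap L_i$;

--- a symplectic bundle isomorphism $F:TM'|_{\hat D'}\to TM|_{\hat D}$ over $g$ which extends $dg$ and takes $TL_i'$ to $TL_i$ along these curves.

\begin{Lemma}\label{moser}
Given $(g,F)$, the map $g$ extends to a symplectomorphism of neighborhoods which takes $L_i'$ to $L_i$. If $(g,F)$ is the identity near a corner in charts as in (W2), the extension can be chosen to be the identity there.
\end{Lemma}

\begin{proof}
Near each surface choose a torsion-free connection for which both Lagrangians are totally geodesic, and which is standard in the given corner charts. Such connections exist locally and can be glued by a partition of unity. In the same way choose a complement $E$ to $T\hat D'$ in $TM'|_{\hat D'}$ such that
$$TL_i'=(TL_i'\cap T\hat D')\oplus(TL_i'\cap E)\quad\text{along }\hat D'\cap L_i'.$$
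The exponential map identifies a neighborhood of the zero section of $E$ with a neighborhood of $\hat D'$. Under this identification $L_i'$ is a subbundle over a curve.

Set $\Psi_0=\exp\circ F|_E$. This map extends $g$, takes $L_i'$ to $L_i$, has differential $F$ along $\hat D'$, and is the identity near the corners in question. The closed form $\Psi_0^*\omega-\omega'$ vanishes at the points of $\hat D'$ and near those corners, and pulls back to zero on each $L_i'$. Fiberwise scaling of $E$ preserves $L_i'$, so the primitive $\beta$ given by the associated homotopy formula has the same three properties.

Near $\hat D'$ the forms $\omega_t=\omega'+t\,d\beta$ are symplectic, and the $L_i'$ are Lagrangian for all of them. Hence Moser's vector field $Y_t$, defined by $\omega_t(Y_t,\cdot)=-\beta$, is tangent to $L_i'$. It vanishes on $\hat D'$ and near the corners. Compose $\Psi_0$ with its time-one map.
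\end{proof}

\begin{Corollary}\label{single}
For $n=2$ a single Whitney disc is a Whitney chain.
\end{Corollary}

\begin{proof}
We need (W2) at a corner $p$. Take a germ $g$ of a diffeomorphism from the plane of $S(e)$ to $\hat D$ which matches the two curves and takes $S(e)$ to $D$. The linear symplectic maps preserving $T_pL_0$ and $T_pL_1\cong T_p^*L_0$ act transitively on pairs formed by a non-zero vector and a non-zero covector annihilating it. Hence $F$ can be defined at the corner. By Lemma \ref{linear} it extends locally along the two curves, and then over a neighborhood of the corner in the plane. Apply Lemma \ref{moser}.
\end{proof}

\subsection{Proof of Proposition \ref{normal}}

\subsubsection{The function $f$}
Let $x\in K$ be different from the corners, and let $w\in T_xD_j$ point into the disc $D_j$ containing $x$. The covector $\eta_x=\omega(w,\cdot)|_{T_xL_0}$ is non-zero, because $w\notin T_xL_0$. It annihilates $T_xK$, because $D_j$ is isotropic. It is well defined up to a positive factor, and in a corner chart it is a positive multiple of $dQ_x$.

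Near $x$ choose a function on $L_0$ which vanishes on $K$ and whose differential along $K$ is a positive multiple of $\eta$. Near $p_j$ take $Q$ in the chart from (W2). Glue these functions by a partition of unity. The result $f$ vanishes on $K$, equals $Q$ near the corners, and has no other critical points on $K$. Take $X$ so small that it contains no further critical points.

Set $M'=T^*X$, $L_0'=X$, $L_1'=\Gamma_f$. The part $D_j'$ of $\Sigma'$ over the arc $D_j\cap L_0$ is a Whitney disc; the surface $\hat D_j'$ is a line subbundle of the conormal bundle of the slightly prolonged arc. The coordinates on $X$ near the $p_j$ give corner charts for $M'$, in which the discs $D_j'$ are the same sectors as the $D_j$.

We have $\mu(D_j')=0$. Indeed, replace both corner paths in the definition of the index by the path $T_0\Gamma_{tQ}$, $0\leq t\leq1$. The two changes cancel. The new loop is transverse to the vertical distribution, which is defined over the whole disc.

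\subsubsection{An infinitesimal isomorphism}
Fix $j$ and drop it from the notation. Choose a diffeomorphism of germs $g:\hat D'\to\hat D$ which takes $D'$ to $D$ and is the identity near the corners in our charts. The symplectic isomorphisms $T_zM'\to T_{g(z)}M$ extending $dg$ form a principal $G$-bundle over $\hat D'$. We construct a section $F$ of it, equal to the identity near the corners. For $n=2$, Lemma \ref{linear} shows that there is no obstruction, either along the sides or over the disc. Let $n\geq3$.

At both ends of the side $C_0'$ the map $F$ restricts to the identity of $TL_0$. So it is compatible with an orientation of $TL_0$ along this side. By Lemma \ref{linear}, $F$ extends along $C_0'$ so as to take $TL_0'$ to $TL_0$.

Let $\lambda'$ and $\lambda$ be the loops of Lagrangian subspaces defining $\mu(D')$ and $\mu(D)$, with the same corner paths. Both have index zero, so both are orientable. The map $F$ already identifies them away from the sides $C_1'$ and $C_1$. It follows that $F$ is compatible with orientations at the two ends of $C_1'$. Hence it extends along $C_1'$ so as to take $TL_1'$ to $TL_1$.

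Trivialize $TM'|_{D'}$ and $TM|_D$ so that $dg$ becomes the identity of a fixed plane $P$. Then $F|_{\partial D'}$ is a loop in $G$ carrying $\lambda'$ to $\lambda$. Its class in $\pi_1\Sp(2n)=\Z$ is $(\mu(D)-\mu(D'))/2=0$. By Lemma \ref{linear} it contracts in $G$. Therefore $F$ extends smoothly over a neighborhood of $D'$ in $\hat D'$.

\subsubsection{}
Lemma \ref{moser} now gives a symplectomorphism near each $D_j'$. Two of these agree near a common corner, so they glue to a symplectic map $\Psi$ near $\Sigma'$. By (W1), $\Psi$ is injective on the compact set $\Sigma'$. Hence it is an embedding on a small neighborhood $\cN$.

We have $\Psi^{-1}(L_i)\cap\Sigma'=L_i'\cap\Sigma'$, and near this set $\Psi$ maps $L_i'$ onto an open subset of $L_i$. Thus $\Psi^{-1}(L_i)=\cN\cap L_i'$ if $\cN$ is small enough. \qed

\subsection{Proof of Proposition \ref{exist}}

\subsubsection{Collars}
Choose a corner chart at each $p_j$. Reserve in it the sector $S(e_1)$ for $D_j$ and $S(e_2)$ for $D_{j+1}$, where $e_1,e_2$ are the first two basis vectors of $\R^n$. Since $n\geq3$, we can homotope the sides of all the $u_j$ to embedded arcs which follow the edges of these sectors near their ends, and whose interiors avoid each other and $L_0\cap L_1$.

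Choose a Weinstein neighborhood of $L_0$ which agrees with the corner charts near the $p_j$. Near each end of a side lying on $L_0$, the plane of the sector is a line subbundle of the conormal bundle of that side. Orient it towards the sector. The conormal bundle has rank at least two, so this oriented subbundle extends along the whole side. Its total space is isotropic. Do the same for $L_1$, using the coordinates $(x,\xi-dQ_x)$ at the corners.

Narrow ribbons in these subbundles give an isotropic embedding of a neighborhood of the boundary of each bigon. The resulting inner collars meet $L_0\cup L_1$ only along the sides, and meet each other only at the corners. As $4<2n$, we can homotope $u_j$ relative to the boundary to an embedding which agrees with this collar.

\subsubsection{Interiors}
Let $O_j$ be a contractible neighborhood of the image of $u_j$, and write $\omega=d\sigma$ there. On the collar, $u_j^*\sigma$ is closed and has period $\omega(u_j)=0$. So the collar lifts to an isotropic surface in the contact manifold $(O_j\times\R,\ker(dz-\sigma))$.

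The space of isotropic $2$-frames in $\C^n$ is homotopy equivalent to $\mathrm U(n)/\mathrm U(n-2)$, which is simply connected for $n\geq3$. Hence the lift extends over the bigon as a formal isotropic immersion. By Sec.~\ref{hp} it extends, after narrowing the collar, as an isotropic immersion. The projection to $O_j$ is an isotropic immersion homotopic to $u_j$ relative to the boundary. In particular its index is zero.

It remains to put the discs in general position. An isotropic immersion can be perturbed on a small interior disc of the source, by composing it there with a Hamiltonian flow supported near the image of the center. Such perturbations move the image of the center in any direction, so parametric transversality applies. As $2+2<2n$ and $2+n<2n$, after a small perturbation fixed near the boundaries the interiors are embedded, mutually disjoint, and disjoint from $L_0\cup L_1$. The whole argument applies to several sequences at once. \qed

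\section{Condition for two intersection points}\label{lower}

Let $\gf$ be the algebraic closure of $\Z/2$. See Sec.~\ref{floer} for the potential $W_L$ and for Floer cohomology twisted by a character $\rho:H_1(L_0;\Z)\to\gf^*$.

\begin{Theorem}\label{two}
Let $M$ be simply connected, and let $L_0,L_1$ be monotone with even minimal Maslov numbers. Suppose that $HF(L_0,\rho;L_1)$ is defined and non-zero. Let $\Phi$ be Hamiltonian, and suppose that $Y=L_0\cap\Phi(L_1)$ is connected. Then
$$W_{L_0}(\rho\chi)=W_{L_0}(\rho)$$
for every character $\chi$ which is trivial on an open neighborhood $U\subset L_0$ of $Y$.

In particular, if $W_{L_0}$ is not constant, then $0,1\notin I(L_0,L_1)$.
\end{Theorem}

The last assertion follows from the first: $Y$ is not empty because $HF\neq0$, and every character is trivial near a single point.

For the proof we may assume $\Phi=\Id$. Choose Hamiltonian diffeomorphisms $\Phi_l\to\Id$ in $C^\infty$ such that $L_1^l=\Phi_l(L_1)$ is transverse to $L_0$. Choose regular families of almost complex structures for $(L_0,L_1^l)$ which converge to a fixed compatible one.

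\subsection{Areas of strips}

\begin{Lemma}\label{areas}
There are $\ve_l\to0$ such that the area of every bigon for $(L_0,L_1^l)$ is within $\ve_l$ of an integer. For large $l$, every holomorphic strip of area at most $\ve_l$ has its $L_0$-side in $U$.
\end{Lemma}

\begin{proof}
All spheres, and all discs with boundary on $L_0$ or $L_1$, have integer area. So there is an $\R/\Z$-bundle on $M$ with a connection of curvature $\omega$, and it has flat sections $s_i$ over $L_i$. Consider the continuous function $\alpha=s_1-s_0:Y\to\R/\Z$.

Near a point of $Y$ choose a Darboux chart in which both $L_i$ are graphs $\Gamma_{g_i}$. There $Y$ is the critical set of $g_1-g_0$, and $\alpha=\pm(g_1-g_0)+\mathrm{const}$. By Sard's theorem $\alpha(Y)$ has measure zero. As $Y$ is connected, $\alpha$ is constant.

Flat sections over $L_1^l$ can be chosen to converge to $s_1$, and the sets $L_0\cap L_1^l$ accumulate only on $Y$. Hence the oscillation of the corresponding function $\alpha_l$ on $L_0\cap L_1^l$ tends to zero. The area of a bigon from $p$ to $q$ equals $\pm(\alpha_l(p)-\alpha_l(q))$ modulo $\Z$. This proves the first assertion.

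If the second one fails, we get strips $u_l:\R\times[0,1]\to M$ of area tending to zero with $u_l(0,0)\in L_0\setminus U$. No bubbles can form. So a subsequence converges on compact sets to a constant map, whose value lies in $Y\setminus U$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{two}}
Fix a large $l$, so that $\ve_l<1/20$ and $L_0\cap L_1^l\subset U$. Normalize the function $a$ of Lemma \ref{action} for $(L_0,L_1^l)$ to vanish at some point. Then each $2a(p)$ is within $1/10$ of an integer, which we call $\deg p$. This defines a finite grading on the vector space of Floer cochains.

A holomorphic strip of index one from $p$ to $q$ has area within $\ve_l$ of an integer $k\geq0$. By Lemma \ref{action}, $\deg q-\deg p=1-2k$. So the Floer operators $d$ for $\rho$ and $d'$ for $\rho\chi$ decompose as
$$d=d_0+d_1+\cdots,\qquad d'=d_0'+d_1'+\cdots,$$
where $d_k$ and $d_k'$ have degree $1-2k$. A trivialization of $\chi$ over $U$ identifies the spaces on which $d$ and $d'$ act. By Lemma \ref{areas} we then have $d_0'=d_0$.

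By Sec.~\ref{floer}, $(d')^2=c\cdot\Id$ with $c=W_{L_0}(\rho\chi)-W_{L_0}(\rho)$. The components of degree $2$ and $0$ of this identity read
$$d_0^2=0,\qquad d_0d_1'+d_1'd_0=c\cdot\Id.$$
Suppose $c\neq0$. Then $d_0$ is acyclic. If $dx=0$, the component of $x$ of highest degree is a $d_0$-cycle, hence equals $d_0y$ for a homogeneous $y$. Replacing $x$ by $x-dy$ lowers the highest degree. After finitely many steps we find that $x$ is a $d$-boundary. Thus $HF(L_0,\rho;L_1)=0$, contrary to the assumption. \qed

\section{Intersections of certain Lagrangian submanifolds in toric manifolds}\label{appl}

\subsection{Notation}
Let $M$ be a monotone toric manifold with moment polytope
$$\Delta=\{u\mid \ell_i(u)\geq0\text{ for all }i\},\qquad \ell_i(u)=1+\langle u,\nu_i\rangle,$$
where $\nu_i\in\Z^n$ are the primitive inward normals. The part of $M$ over the interior of $\Delta$ has coordinates $(\theta,u)$, where $\theta\in\R^n/\Z^n$ and $\omega=du\wedge d\theta$. We have $T=\{u=0\}$, and $R$ is the closure of $\{2\theta=0\}$.

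The manifold $M$ is simply connected, and $T$ is monotone with $N_T=2$. The real locus $R$ is connected, and doubling a disc by complex conjugation shows that it is monotone. The Maslov class reduces modulo $2$ to $w_1$, so $N_R$ is even iff $R$ is orientable.

The case $n=2$ requires the following statement, which is proved in Sec.~\ref{four}.

\begin{Proposition}\label{dimfour}
Let $n=2$. Then $I(T,R)$ contains every $m\geq\gcd(2,N_R)$. For $\T^2\subset\CP^2$, the set $I(\T^2,\T^2)$ contains every $m\geq2$.
\end{Proposition}

\subsection{The pair $\RP^n$, $\RP^n$}\label{rr}
The lower bound is quoted in Sec.~\ref{giv}. The function $\sum kx_k^2/\sum x_k^2$ on $\RP^n$ has $n+1$ critical points. Inserting birth-death points one at a time, we get a function $h$ with any larger number of them. Now take $\Gamma_{\ve h}$ in a Weinstein neighborhood. This settles Theorem \ref{main} for this pair. It also settles both theorems for $n=1$, where $T$ and $R$ are great circles.

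\subsection{Proof of Theorem \ref{toric}}
The submanifolds $T$ and $R$ meet transversally in the $2^n$ points $2\theta=0$, $u=0$. The $2$-torsion subgroup of the torus preserves $T$ and $R$ and permutes these points transitively. So every $m\geq\gcd(2,N_R)$ occurs, by Corollary \ref{sym} for $n\geq3$ and by Proposition \ref{dimfour} for $n=2$. We have $0\notin I(T,R)$ by Sec.~\ref{aa}.

It remains to exclude $m=1$ when $R$ is orientable. The manifold $R$ consists of copies of $\Delta$ indexed by $(\Z/2)^n$. Two copies whose indices differ by $\nu_i$ are glued along the $i$-th facet by the identity. A relation $\nu_{i_1}+\cdots+\nu_{i_k}\equiv0\pmod 2$ gives a loop in $R$ crossing $k$ facets, and orientability forces $k$ to be even.

Hence there is a homomorphism $\epsilon=(\epsilon_1,\ldots,\epsilon_n):\Z^n\to\Z/2$ with $\epsilon(\nu_i)=1$ for all $i$. For $W_T=\sum_i x^{\nu_i}$ we get, in characteristic two,
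$$W_T=\sum_k\epsilon_k\,x_k\,\frac{\partial W_T}{\partial x_k}.$$
So $W_T$ vanishes at its critical points. By Sec.~\ref{aa} there is a critical point $\rho$, and $HF(T,\rho;R)$ is then defined and non-zero. As $W_T$ is not constant, Theorem \ref{two} applies. \qed

\subsection{The pair $\T^n$, $\T^n$}\label{tt}
The lower bound follows from Theorem \ref{two} and Sec.~\ref{aa}. For the upper bound we need a symmetric position.

Normalize homogeneous coordinates by $\sum|z_k|^2=n+1$. For $1\leq k\leq n$ consider the conditions
$$(E_k)\qquad |z_{k-1}|^2+|z_k|^2=2,\quad \Imag(\bar z_{k-1}z_k)=0.$$
They say that both numbers $(z_{k-1}\pm iz_k)/\sqrt2$ have modulus one. Define $L_0$ by the conditions $(E_k)$ for all even $k$, together with $|z_j|=1$ for the coordinates which do not occur in them. Define $L_1$ in the same way using odd $k$. Each $L_i$ is the image of $\T^n$ under a block diagonal unitary map, hence under a Hamiltonian diffeomorphism.

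On $L_0\cap L_1$ we have $|z_0|=1$ and all the $(E_k)$. By induction $z_k=\pm z_{k-1}$. Thus $L_0\cap L_1$ consists of the $2^n$ points $(1:\pm1:\cdots:\pm1)$. Near each of them the functions $|z_k|^2$ and $\arg(z_k/z_{k-1})$, $1\leq k\leq n$, are coordinates. In these coordinates $L_0$ and $L_1$ are affine subspaces of dimension $n$ with only one common point, so they are transverse.

Changes of signs of the $z_k$ preserve $L_0$ and $L_1$ and permute the intersection points transitively. By Corollary \ref{sym} for $n\geq3$, and Proposition \ref{dimfour} for $n=2$, every $m\geq2$ occurs. This finishes the proof of Theorem \ref{main}.

{\bf Remark.} Symmetric positions can be multiplied. There is also one for two copies of $\RP^n$: take $\RP^n$ and its image under $z_k\mapsto e^{\pi ik/(n+1)}z_k$, with the cyclic shift of coordinates as the symmetry. For example, Corollary \ref{sym} shows that $\RP^1\times\RP^2$ meets some Hamiltonian image of itself in the monotone $\CP^1\times\CP^2$ in exactly one point.

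\subsection{Connected intersections}

\begin{Corollary}\label{rank}
Let $B=\T^n$, or let $n$ be odd and $B=\RP^n$. Let $\Phi$ be Hamiltonian and suppose that $\T^n\cap\Phi(B)$ is connected. Then for each of its open neighborhoods $U\subset\T^n$, the map $H^1(\T^n;\Z)\to H^1(U;\Z)$ has rank at least $(n+1)/2$. For $B=\RP^n$ the bound is attained.
\end{Corollary}

\begin{proof}
Let $H$ be the kernel; we may assume $H\neq0$. For $\zeta\in H$ apply Theorem \ref{two} with $\rho=1$ and $\chi=t^\zeta$. We see that $\sum_{i=0}^nt^{\zeta(\nu_i)}$ does not depend on $t\in\gf^*$. Taking $\zeta$ generic, we conclude that every non-zero functional among the $\nu_i|_H$ occurs an even number of times. So there are at most $(n+1)/2$ different ones. They span the dual of $H\otimes\mathbb Q$, and they are linearly dependent because $\sum\nu_i=0$. Hence $H$ has rank at most $(n-1)/2$.

For $n=2k-1$ the set $\{(w_1:\bar w_1:\cdots:w_k:\bar w_k)\}$ is a unitary image of $\RP^n$. It meets $\T^n$ along a torus of dimension $k$.
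\end{proof}

\section{Proof of Proposition \ref{dimfour}: constructing Lagrangian discs}\label{four}

There are five monotone toric manifolds with $n=2$. They are $\CP^2$, $S^2\times S^2$, and the blow-ups of $\CP^2$ at one, two and three points. The real locus is orientable only for $S^2\times S^2$.

By Theorem \ref{merge}, it suffices to find, after a Hamiltonian isotopy, one Whitney chain through all the intersection points in the non-orientable cases. For $S^2\times S^2$ and for the pair $\T^2,\T^2$ we need two disjoint chains which together contain all of them.

\subsection{The pair $\T^2$, $\RP^2$}
Take $L_0$ from Sec.~\ref{tt}, and the unitary image $L_1=\{(\bar w:w:b)\mid w\in\C,\ b\in\R\}$ of $\RP^2$. The affine chart $z_0=1$ contains $L_0$, and in it
$$L_0=\{|z_1|^2+|z_2|^2=2,\ \Imag(\bar z_1z_2)=0\},\qquad L_1=\{(e^{2i\psi},be^{i\psi})\mid\psi,b\in\R\}.$$
Hence $L_0\cap L_1=\{(1,1),(1,-1)\}$.

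The half-plane $\hat D=\{(a,b)\in\R^2\mid a>0\}$ is Lagrangian. It meets $L_0$ along the curve $a^2+b^2=2$ and $L_1$ along the line $a=1$. At the points of these curves
$$TL_0=\langle(b,-a),\ i(a,b)\rangle,\qquad TL_1=\langle(0,1),\ i(2,b)\rangle.$$
So both intersections with $\hat D$ are clean, and $L_0$ is transverse to $L_1$. The region $\{a\geq1,\ a^2+b^2\leq2\}$ is a Whitney disc joining the two points. By Corollary \ref{single} it is a chain.

\subsection{Discs associated with vertices}
Number the normals counterclockwise and set $\delta_i=\nu_{i+1}-\nu_i$. As $\det(\nu_i,\nu_{i+1})=1$, the vertex $\ell_i=\ell_{i+1}=0$ of $\Delta$ is the covector $v_i=\det(\delta_i,\cdot)$. For $p\in T\cap R$ let $D(p,\delta_i)$ be the closure of
$$\{(\theta,u)=(p+s\delta_i,\,tv_i)\mid 0\leq s\leq1/2,\ 0\leq t<1\}.$$

The standard Darboux chart $(z,z')\in\C^2$ at this vertex is given by
$$\pi|z|^2=\ell_i,\qquad \pi|z'|^2=\ell_{i+1},\qquad 2\pi\theta=(\arg z)\,\nu_i+(\arg z')\,\nu_{i+1}.$$
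In it $R=\R^2$ and $T=\{\pi|z|^2=\pi|z'|^2=1\}$. Our set lies in one of the Lagrangian planes $z'=\pm\bar z$, and it is one of the two halves into which the real axis cuts the disc $\pi|z|^2\leq1$. Therefore $D(p,\delta_i)$ is a Whitney disc for $(T,R)$ from $p$ to $p+\delta_i/2$. Discs associated with different vertices lie over different segments of $\Delta$, so they can meet only in $T$.

\begin{Lemma}\label{corner}
If $\delta_i,\delta_j$ are linearly independent and $q=p+\delta_i/2$, then $D(p,\delta_i)$ and $D(q,\delta_j)$ satisfy (W2) at $q$.
\end{Lemma}

\begin{proof}
In the coordinates $(\theta-q,u)$ the two discs are the sectors spanned by $(a_k,0)$ and $(0,b_k)$, $k=1,2$, where $a_1=-\delta_i$, $b_1=v_i$, $a_2=\delta_j$, $b_2=v_j$. We have $\langle b_k,a_k\rangle=0$ and
$$\langle b_1,a_2\rangle=\langle b_2,a_1\rangle=\det(\delta_i,\delta_j)\neq0.$$
So the linear map $B:a_k\mapsto b_k$ is symmetric of signature $(1,1)$. In the Darboux coordinates $x=\theta-q+B^{-1}u$, $\xi=u$ we have $T=\{\xi=0\}$ and $R=\{\xi=Bx\}$. The sectors become $\{(sa_k,tBa_k)\mid0\leq t\leq s\}$. A linear change of $x$ brings $\frac12\langle Bx,x\rangle$ to the form $Q$.
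\end{proof}

\subsection{The blow-ups}
Start at $p_0=0$ and use the discs $D(p_{j-1},\delta)$, $p_j=p_{j-1}+\delta/2$, for the following successive steps $\delta$.
$$
\begin{array}{l|l}
\text{normals}&\text{steps}\\ \hline
(1,0),(1,1),(0,1),(-1,-1)&(2,1),\ (-1,0),\ (0,1)\\
(1,0),(1,1),(0,1),(-1,0),(0,-1)&(1,1),\ (-1,0),\ (-1,-1)\\
(1,0),(1,1),(0,1),(-1,0),(-1,-1),(0,-1)&(1,1),\ (-1,0),\ (-1,-1)
\end{array}
$$
In each row the steps belong to three different vertices, and $p_0,\ldots,p_3$ are the four points of $T\cap R$.

The broken line traced in $T$ is embedded. In the first row, $\theta_2$ takes values in $(0,\frac12)$, $\{\frac12\}$, $(\frac12,1)$ on its three open segments. In the other rows, $\theta_2-\theta_1$ takes values in $\{0\}$, $(0,\frac12)$, $\{\frac12\}$. This gives (W1). Condition (W2) holds at $p_1,p_2$ by Lemma \ref{corner}, and at $p_0,p_3$ by Corollary \ref{single}.

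\subsection{$S^2\times S^2$}
The normals are $(1,0),(0,1),(-1,0),(0,-1)$. The discs
$$D_1=D\bigl((0,0),(1,1)\bigr),\qquad D_2=D\bigl((0,\tfrac12),(-1,-1)\bigr)$$
belong to the vertices $(-1,1)$ and $(1,-1)$. Their sides on $T$ lie on the circles $\theta_2-\theta_1=0$ and $\theta_2-\theta_1=\frac12$. So they are disjoint, and their corners exhaust $T\cap R$.

\subsection{The pair $\T^2$, $\T^2$}
The value $m=2$ is a result of \cite{Go2}. We get all $m\geq2$ by transplanting the previous picture to $\CP^2$.

Each factor $S^2$ has area $2$ and coordinates $(\theta_k,u_k)$. The projections of $T,R,D_1,D_2$ to the first factor miss the point $y_1=(\frac14,\frac12)$. Their projections to the second factor miss $y_2=(\frac34,\frac12)$, and those of $R,D_1,D_2$ lie in the closed hemisphere $H_2=\{0\leq\theta_2\leq\frac12\}$. Let $H_1=\{u_1\leq0\}$ in the first factor.

Choose symplectomorphisms $j_k:S^2\setminus y_k\to\{\pi|z|^2<2\}$ which take $H_k$ onto $\{\pi|z|^2\leq1\}$. Then $j_1\times j_2$ maps $T,R,D_1,D_2$ into the ball $\pi|z_1|^2+\pi|z_2|^2<3$. This ball is symplectomorphic to the complement of a line in $\CP^2$, and $\T^2$ corresponds to $c\times c$, where $c=\{\pi|z|^2=1\}$.

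The images of $T$ and $R$ are $c\times c_2$ and $c_1\times c$, where $c_k\subset\{\pi|z|^2<2\}$ are embedded circles enclosing area $1$. Moving $c_k$ to $c$ through such circles gives exact Lagrangian isotopies inside the ball. So both images are Hamiltonian images of $\T^2$, and the images of $D_1,D_2$ are the two required chains. \qed

\section{Appendix 1: collapsing an arc of critical level zero}

Here we prove Proposition \ref{collapse}. The second lemma below is Brown's shrinking argument \cite{Br}. The final summation imitates Conley's construction of Lyapunov functions \cite{Co}. Fix a Riemannian metric on $X$.

\begin{Lemma}\label{flat}
Let $Y\subset X$ be compact and $U$ an open neighborhood of $Y$. Let $g:X\to\R$ be continuous, smooth outside $Y$ and zero on $Y$. Let $v$ be a vector field on $X\setminus Y$ with $vg=1$. Then there is $g_U\in C^\infty(X)$ which vanishes near $Y$, equals $g$ outside a compact subset of $U$, and satisfies $vg_U\geq0$.

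If $g$ is smooth and $\ve>0$ is given, we can also arrange that $dg_U$ is everywhere within $\ve$ of the segment $[0,1]\cdot dg$.
\end{Lemma}

\begin{proof}
Take $\chi_0\in C_c^\infty(U)$ with values in $[0,1]$, equal to $1$ near $Y$. Let $w$ be a vector field with compact support in $U\setminus Y$ which equals $v$ near $\supp d\chi_0$. Let $w^t$ be its flow, and set
$$\chi(x)=\chi_0(y(x)),\qquad y(x)=w^{-g(x)}(x).$$
Then $\chi\in C_c^\infty(U)$ and $\chi=1$ near $Y$.

For small $\delta>0$ we have $v\chi=0$ wherever $|g|\leq\delta$. Indeed, if $y(x)\notin\supp d\chi_0$, then $\chi$ is constant near $x$. Otherwise the short trajectory from $x$ to $y(x)$ stays in the open set where $w=v$. In that case $y(x)$ does not change as $x$ moves along $v$.

Choose a smooth function $\kappa$ on $\R$ with $\kappa=0$ near $0$, $\kappa(t)=t$ for $|t|\geq\delta$, and $0\leq\kappa'\leq1+\delta$. Set $g_U=g+\chi\cdot(\kappa(g)-g)$. It vanishes near $Y$, and outside $Y$
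$$dg_U=\bigl(1-\chi+\chi\kappa'(g)\bigr)\,dg+\bigl(\kappa(g)-g\bigr)\,d\chi.$$
The coefficient of $dg$ lies in $[0,1+\delta]$. The second term vanishes on $v$ and has norm at most $\delta\max|d\chi|$. Since $\delta$ can be decreased with $\chi$ fixed, all the assertions follow.
\end{proof}

\begin{Lemma}\label{shrink}
Let $K\subset X$ be an embedded piecewise smooth arc, $p$ an endpoint of $K$, and $U$ a neighborhood of $K$. There is a continuous map $h:X\to X$, equal to the identity outside a compact subset of $U$, which maps $K$ to $p$ and maps $X\setminus K$ diffeomorphically onto $X\setminus p$.
\end{Lemma}

\begin{proof}
First, $K$ can be moved into any neighborhood of $p$ by a diffeomorphism which fixes $p$ and has compact support in any given neighborhood of $K$. This follows by induction on the number of smooth pieces. Namely, let $K'$ be the union of all pieces but the last one, or $K'=\{p\}$ if there is only one piece. Take a vector field which vanishes on $K'$, and which on $K\setminus K'$ is non-zero, tangent to $K$ and directed towards $K'$. Its flow moves $K$ into any neighborhood of $K'$.

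Choose decreasing bases $U_k\subset U$ and $V_k$, $k\geq1$, of neighborhoods of $K$ and $p$, with $U_1$ relatively compact in $U$. Set $V_0=X$, $h_0=\Id$ and $h_k=h_{k-1}g_k$. Here $g_k$ fixes $p$, is supported in $U_k\cap h_{k-1}^{-1}(V_{k-1})$, and moves $K$ into $h_{k-1}^{-1}(V_k)$.

Then $h_k=h_{k-1}$ outside $U_k$, and $h_k^{-1}=h_{k-1}^{-1}$ outside $V_{k-1}$. So the two sequences stabilize locally on $X\setminus K$ and $X\setminus p$, and define mutually inverse diffeomorphisms between these sets. Extend the first one by $h(K)=p$. It is continuous, since it maps the neighborhood $h_k^{-1}(V_k)$ of $K$ into $V_k$.
\end{proof}

\subsection{Proof of Proposition \ref{collapse}}
Choose an open neighborhood $U$ of $K$ with compact closure $C\subset X$, and $\ve>0$, such that $\cN$ contains every covector at $x\in C$ within $2\ve$ of $[0,1]\cdot df_x$. Let $v=\nabla f/|\nabla f|^2$ on $X\setminus K$. Apply Lemma \ref{flat} to $f,K,v,U,\ve$ and denote the result by $f_0$. It vanishes on an open neighborhood $U'\subset U$ of $K$.

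Take $h$ from Lemma \ref{shrink} for $U'$ and $p=p_0$. Set $g=f\circ h^{-1}$ and $v'=h_*v$ on $X\setminus p$, and put $g(p)=0$. Then $v'g=1$, and $g$ is continuous because $h$ is proper. We have $v'f_0\geq0$, since $f_0=0$ on $U'$ and $v'=v$ outside $U'$.

Near $p$ we have $f=Q$, and the cone $\{Q=0\}$ has infinitely many points outside $K$ in every neighborhood of $p$. So there is a set $Z\subset U'\cap g^{-1}(0)$ of exactly $r$ points which contains $p$. Let $W_k\subset U'$, $k\geq1$, be a base of neighborhoods of $Z$. Apply Lemma \ref{flat} to $g,Z,v',W_k$ and denote the result by $f_k$. It vanishes near $Z$ and equals $f$ outside $U'$. Moreover $v'f_k\geq0$, and $v'f_k=1$ outside $W_k$.

Now set
$$\tilde f=f_0+\sum_{k\geq1}c_k(f_k-f_0),\qquad c_k>0,\quad\sum c_k<1.$$
All terms of the series are supported in $C$. Choose the $c_k$ so small that it converges in $C^\infty$ and $|d\tilde f-df_0|<\ve$.

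Every $f_k$, $k\geq0$, vanishes near $Z$, so $d\tilde f=0$ on $Z$. A point outside $Z$ lies outside some $W_k$, and there $v'\tilde f\geq c_k>0$. Thus $\Crit\tilde f=Z$. Finally, for $x\in C$ both $df_x$ and $d\tilde f_x$ lie in the $2\ve$-neighborhood of $[0,1]\cdot df_x$, which is convex and contained in $\cN$. \qed

\section{Appendix 2: quoted results}

\subsection{The $h$-principle}\label{hp}
(\cite[\S3.4]{Gr}, \cite[\S16.1]{EM}.) Let $(Y,\xi)$ be a contact manifold and $V$ a manifold with $2\dim V+1<\dim Y$. A formal isotropic immersion is a map $g:V\to Y$ covered by a fiberwise injective bundle map $F:TV\to\xi$ with isotropic images. If $F=dg$ near a closed subpolyhedron $A\subset V$, then there is an isotropic immersion $V\to Y$ which equals $g$ near $A$.

\subsection{Monotone Floer theory}\label{floer}
(\cite{Oh}; for local systems see \cite[\S3]{AA}.) Let $M$ be simply connected, and let all Lagrangians be monotone with minimal Maslov number at least two. For a character $\rho:H_1(L;\Z)\to\gf^*$ set
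$$W_L(\rho)=\sum_{\mu(\beta)=2} n_\beta\,\rho(\partial\beta).$$
Here $n_\beta$ is the number modulo $2$ of holomorphic discs of class $\beta$ whose boundary passes through a generic point of $L$. This function is invariant under Hamiltonian diffeomorphisms.

Let $L_0,L_1$ be transverse, and choose a generic family of compatible almost complex structures. The Floer cochains form the direct sum of the fibers of the local system $\rho$ on $L_0$ over the points of $L_0\cap L_1$. The operator $d$ counts holomorphic strips of index one, weighted by parallel transport along their $L_0$-sides. It satisfies
$$d^2=\bigl(W_{L_0}(\rho)-W_{L_1}(1)\bigr)\Id.$$
If the right-hand side is zero, the cohomology $HF(L_0,\rho;L_1)$ is defined. It does not depend on the choices, and it does not change under Hamiltonian isotopies of $L_1$.

\subsection{Toric manifolds}\label{aa}
Let $M$ be monotone toric. Then $W_T(\rho)=\sum_i\rho(\nu_i)$ \cite{CO}. The function $W_T$ has a critical point in $(\gf^*)^n$, and $T$ and $R$ are non-displaceable \cite[Corollary 1.4]{AA}.

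Let $R$ be orientable. Then $W_R(1)=0$, and $HF(T,\rho;R)\neq0$ for every critical point $\rho$ with $W_T(\rho)=0$ \cite[Theorem 1.2 and \S4]{AA}. For $\CP^n$ with $n$ odd one can take $\rho=1$; see also \cite{Al}. Finally, $HF(\T^n,1;\T^n)\neq0$ for all $n$ \cite{Cho}.

\subsection{Real projective space}\label{giv}
(\cite{Gi}, \cite{CJ}.) For every Hamiltonian diffeomorphism $\Phi$ of $\CP^n$, the set $\RP^n\cap\Phi(\RP^n)$ has at least $n+1$ points.

\end{document}
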